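\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\db}{\bar\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Long-time asymptotics for the nonlocal focusing nonlinear
Schr\"odinger equation with step-like initial data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the large-$t$ behavior of solutions of
$iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0$ whose initial data are
spectrally close to a shifted step. A theorem of Rybalko and Shepelsky describes
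this behavior in $4n+2$ sectors, where decay alternates with convergence to
nonzero constants. We give a short and complete proof. One explicit
transformation turns the Riemann--Hilbert problem into a $\db$-equation with no
jumps and a single pole, and one supremum estimate then covers all the sectors.
The resulting formulas are sharper than the original ones. They also show that
one remainder in the original statement is misprinted, and we correct it.
\end{abstract}

\section{Introduction}

This paper concerns the step-like Cauchy problem for the focusing nonlocal
nonlinear Schr\"odinger (NNLS) equation,
\begin{subequations}\label{ivp}
\begin{align}
&iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,\qquad x\in\R,\ t>0,\\
&q(x,0)=q_0(x),\\
&q(x,t)\to0\ \ (x\to-\infty),\qquad q(x,t)\to A\ \ (x\to+\infty),\qquad t\ge0,
\end{align}
\end{subequations}
where $A>0$ and both limits are approached rapidly.

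The equation and its Lax pair are due to Ablowitz and Musslimani \cite{AM}.
Rybalko and Shepelsky applied to it the nonlinear steepest descent method of
Deift and Zhou \cite{DZ,DIZ}, first for decaying data \cite{RS1}, then for data
close to a step at the origin \cite{RS2}, and then for data close to a step at
$x=R>0$ \cite{RS3}. In the last case a spectral function has $2n+1$ zeros, its
argument winds along the real axis, and the Riemann--Hilbert (RH) problem is
singular at $k=0$. Theorem~1 of \cite{RS3} gives the asymptotics in each of the
resulting $4n+2$ sectors. Related step-like problems are studied by the same
method in \cite{RS4,RST}.

The only proof of that theorem known to us is the one sketched in \cite{RS3}.
It splits a scalar RH problem into pieces, which creates singular points on the
real axis. It then deforms the contour to a cross, using analytic continuation
or rational approximation of the reflection coefficients. Further
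transformations remove the new singular points and the growing residues, and
lead to two reduced RH problems. Each of these is matched on a circle with a
local parametrix. For the error estimates, which rest on the $L^2$ theory of
singular integral equations, the reader is referred to \cite{RS1}.

Our proof replaces this chain by a direct comparison with one explicit matrix.
It is based on three observations.
\begin{enumerate}
\item A single scalar function accounts for both the winding and the zeros, and
creates no auxiliary singular points.
\item After this scalar factor is introduced, the jump and all the poles in a
given quadrant have the same triangular form. So one triangular factor,
independent of $t$, removes them all from the ratio $E$ of the solution and a
parabolic cylinder matrix.
\item The ratio $E$ is known to exist, so it only has to be estimated. Its sole
singularity is a pole at $k=0$ with a residue of rank one. A supremum bound for
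each row of $E$ determines this residue and gives all the remainders.
\end{enumerate}
Apart from direct scattering, we use only elementary complex analysis and two
classical formulas for Weber's function. We need no analytic continuation of
the reflection coefficients, no local matching and no $L^2$ theory.

Several ingredients are borrowed. Nonanalytic extensions of jump matrices come
from the $\db$ method of McLaughlin and Miller \cite{MM}. Their combination with
the parabolic cylinder model of Its \cite{Its} is due to Dieng, McLaughlin and
Miller \cite{DM,DMM}, whose treatment of the defocusing NLS equation is the
closest to ours in method. That method was extended to problems with poles in
\cite{BJM}, and to the NNLS equation with decaying data in \cite{CF,LYF}. Moving
a pole to the other column by a rational factor goes back to \cite{DKKZ}, and
the particular factor $k/(k-p)$ is taken from \cite{RS3}. An algebraic treatment
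of the singularity at $k=0$, related to ours, appears in \cite{RS2}.

Section~\ref{s2} collects the facts from direct scattering. In
Section~\ref{s3} we construct $E$ and prove Theorem~\ref{thm}. Expanding its
formulas gives Corollary~\ref{cor}, which is Theorem~1 of \cite{RS3} with one
necessary correction, explained in Remark~\ref{misprint}.

\section{Scattering data and the Riemann--Hilbert problem}\label{s2}

We write $X^{(j)}$ for the $j$th column of a matrix $X$, $\C^\pm$ for the upper
and lower half-planes, and $\sigma_3=\operatorname{diag}(1,-1)$. As in
\cite{RS3}, we suppose that the solution of \eqref{ivp} exists and approaches
its limits fast enough for the direct scattering theory of
\cite[Section~2]{RS2}, recalled below, to apply. For the initial data, the
following rate suffices in our argument:
\begin{equation}\label{moment}
\int_\R(1+|x|)^9\,|q_0(x)-A\mathbf 1_{x>0}|\,dx<\infty .
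\end{equation}

\subsection{Direct scattering}

The spatial part of the Lax pair is $\Phi_x+ik\sigma_3\Phi=U\Phi$, where $U$ and
its limits at $\pm\infty$ are
\[
U=\begin{pmatrix}0&q(x,t)\\-\bar q(-x,t)&0\end{pmatrix},\qquad
U_+=\begin{pmatrix}0&A\\0&0\end{pmatrix},\qquad
U_-=\begin{pmatrix}0&0\\-A&0\end{pmatrix}.
\]
The normalized Jost solutions $\Psi_2$ (upper signs) and $\Psi_1$ (lower signs)
solve
\begin{equation}\label{volt}
\Psi(x)=I\pm\frac{U_\pm}{2ik}+\int_{\pm\infty}^x e^{(x-y)(U_\pm-ik\sigma_3)}
\bigl(U(y,t)-U_\pm\bigr)\Psi(y)\,e^{ik(x-y)\sigma_3}\,dy .
\end{equation}
Their values at $x=t=0$ define the spectral functions
\begin{equation}\label{dets}
a_1=\det\bigl(\Psi_1^{(1)},\Psi_2^{(2)}\bigr),\qquad
a_2=\det\bigl(\Psi_2^{(1)},\Psi_1^{(2)}\bigr),\qquad
b=\det\bigl(\Psi_2^{(1)},\Psi_1^{(1)}\bigr).
\end{equation}
By \cite[Section~2]{RS2}, $a_1$ is analytic in $\C^+$ and $a_2$ in $\C^-$. At
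infinity, $a_j=1+O(1/k)$ and $b=O(1/k)$. On $\R\setminus\{0\}$ we have
$a_1(k)a_2(k)+b(k)\overline{b(-k)}=1$. The number $a_2(0)$ is real, and
\begin{equation}\label{at0}
k^2a_1(k)\to\frac{A^2a_2(0)}4,\qquad kb(k)\to\frac{Aa_2(0)}{2i},\qquad k\to0 .
\end{equation}

We adopt the spectral hypotheses of \cite{RS3}. They are modeled on the step
$A\mathbf 1_{x>R}$ with $(2n-1)\pi<2AR<(2n+1)\pi$.

\medskip\noindent\textbf{Assumptions A.}
\begin{enumerate}[(a)]
\item The zeros of $a_1$ in $\overline{\C^+}\setminus\{0\}$ are simple and
nonreal. They are $ik_0$ and $p_j,-\bar p_j$ for $1\le j\le n$, where $n\ge0$,
$k_0>0$ and $\Re p_j<0$. The function $a_2$ does not vanish in $\overline{\C^-}$.
\item There are numbers $0=\omega_0<\omega_1<\dots<\omega_{n+1}=\infty$ such that
$\omega_j<-\Re p_j<\omega_{j+1}$ for $1\le j\le n$ and, for $0\le m\le n$,
\[
\Bigl|\int_{-\infty}^{-\xi}d\arg(a_1a_2)-2\pi m\Bigr|<\pi
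\qquad\text{if }\ \omega_{n-m}<\xi<\omega_{n-m+1}.
\]
\end{enumerate}

The reflection coefficients are $r_1(k)=b(k)/a_1(k)$ and
$r_2(k)=\overline{b(-k)}/a_2(k)$, so that $1+r_1r_2=1/(a_1a_2)$. Let $C_b^8$ be
the class of functions with bounded continuous derivatives of orders
$0,\dots,8$, and put $w(k)=k/(k+i)$.

\begin{proposition}\label{smooth}
The functions $(w^2a_1)^{\pm1}$, $a_2^{\pm1}$, $r_1/w$ and $wr_2$ belong to
$C_b^8(\R)$.
\end{proposition}

\begin{proof}
Take $t=0$ and $k\in\R$. In the equations \eqref{volt} for $\Psi_2^{(1)}$ and
$w\Psi_2^{(2)}$, the free terms are in $C_b^8(\R)$. Since
\[
e^{y(U_+-ik\sigma_3)}=
\begin{pmatrix}e^{-iky}&Ak^{-1}\sin ky\\0&e^{iky}\end{pmatrix},
\]
the kernels and their first eight $k$-derivatives are bounded by
$C(1+y)^9|U(y,0)-U_+|$ for $0\le x\le y$. By \eqref{moment}, the Neumann series
converge in $C_b^8(\R)$. The same holds for $w\Psi_1^{(1)}$ and $\Psi_1^{(2)}$.
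Hence $w^2a_1$, $a_2$ and $wb$ are in $C_b^8(\R)$ by \eqref{dets}. The first two
are bounded away from zero by Assumption A(a) and \eqref{at0}. Finally,
$r_1/w=wb/(w^2a_1)$ and $(wr_2)(k)=\overline{(wb)(-k)}/a_2(k)$.
\end{proof}

\subsection{The basic Riemann--Hilbert problem}

Put $\xi=x/(4t)$ and $\theta(k)=4k\xi+2k^2$. Let
$M=(\Psi_1^{(1)}/a_1,\Psi_2^{(2)})$ in $\C^+$ and
$M=(\Psi_2^{(1)},\Psi_1^{(2)}/a_2)$ in $\C^-$. For each fixed $(x,t)$ this matrix
has the following properties \cite[Section~2]{RS2}.
\begin{description}
\item[(M1)] $M$ is analytic off $\R$ and the zeros of $a_1$. It is continuous up
to $\R\setminus\{0\}$ from both sides, and
\[
M_+=M_-e^{-it\theta\sigma_3}J_0\,e^{it\theta\sigma_3},\qquad
J_0=\begin{pmatrix}1+r_1r_2&r_2\\r_1&1\end{pmatrix}.
\]
\item[(M2)] At a zero $p$ of $a_1$, the column $M^{(2)}$ is analytic and
$M^{(1)}$ has a simple pole with residue $C_pe^{2it\theta(p)}M^{(2)}(p)$. The
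constant $C_p\ne0$ is independent of $x$ and $t$.
\item[(M3)] Near $k=0$, the matrix $Mk^{-\sigma_3}$ is bounded in $\C^+$ and $M$
is bounded in $\C^-$.
\item[(M4)] $M\to I$ uniformly as $k\to\infty$, and
\[
q(x,t)=2i\lim_{k\to\infty}kM_{12},\qquad
\bar q(-x,t)=2i\lim_{k\to\infty}kM_{21}.
\]
\end{description}
We use the last two limits only along a vertical line. Because they give $q$ at
both $x$ and $-x$, we may restrict attention to $\xi>0$.

\section{The long-time asymptotics}\label{s3}

Fix $\xi>0$ different from all $\omega_j$ and $-\Re p_j$, and let $x=4\xi t$,
$t\ge2$. Constants may depend on $\xi$ and $q_0$. They do not depend on $t$
unless this is stated. With the convention $\Re p_0=0$, define
$m\in\{0,\dots,n\}$ and $\ell\in\{0,1\}$ by
\begin{equation}\label{ml}
\ell=0:\quad-\Re p_{n-m}<\xi<\omega_{n-m+1};\qquad\quad
\ell=1:\quad\omega_{n-m}<\xi<-\Re p_{n-m}.
\end{equation}
Set
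\[
\lambda=k+\xi,\qquad z=\sqrt{8t}\,\lambda,\qquad\text{so that}\quad
t\theta=z^2/4-2t\xi^2 .
\]
Let $\Omega_j$, $j=1,\dots,4$, be the set of $k$ for which $\lambda$ lies in the
$j$th open quadrant. To the quadrants we attach the nilpotent matrices
\[
\e_1=\e_3=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\e_2=\e_4=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The zeros of $a_1$ in $\Omega_2$ are exactly the roots of
$\Pi(k)=\prod_{s=0}^{m+\ell-1}(k-p_{n-s})$, an empty product being $1$. The other
zeros lie in $\Omega_1$. Powers and logarithms are principal unless another
branch is specified.

\subsection{Jump factorizations}

Let $L$ be the continuous branch of $\ln(1+r_1r_2)$ on $(-\infty,-\xi]$ that
vanishes at $-\infty$. Then $L(\zeta)=O(\zeta^{-2})$, and $L'$ is bounded by
Proposition~\ref{smooth}. Define
\begin{equation}\label{nu}
\nu=-\frac{L(-\xi)}{2\pi}-im,\qquad\mu=\Im\nu,\qquad
\chi(k)=-\frac1{2\pi i}\int_{-\infty}^{-\xi}\ln(k-\zeta)\,dL(\zeta).
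\end{equation}
Assumption A(b) says that $|\mu|<\frac12$. A superscript $0$ on a scalar will
denote its value at $k=-\xi$; thus $1+r_1^0r_2^0=e^{-2\pi\nu}$. Our scalar
function is
\begin{equation}\label{T}
T(k)=\frac{k^\ell\lambda^m}{\Pi(k)}
\exp\Bigl\{\frac1{2\pi i}\int_{-\infty}^{-\xi}\frac{L(\zeta)\,d\zeta}{\zeta-k}\Bigr\}
=\frac{k^\ell\lambda^{i\nu}e^{\chi(k)}}{\Pi(k)},
\end{equation}
where the second form comes from integration by parts. We also put
\begin{equation}\label{d}
\tau=\frac{(-\xi)^\ell e^{\chi(-\xi)}}{\Pi(-\xi)},\qquad
g(k)=\frac{T(k)}{\tau\lambda^{i\nu}},\qquad
d=\tau\,(8t)^{-i\nu/2}e^{2it\xi^2}.
\end{equation}
Note that $|d|^2$ is a constant multiple of $t^\mu$.

By the bounds on $L$ and $L'$, the Cauchy integral in \eqref{T} tends to zero at
infinity, uniformly up to the cut. Since $\deg\Pi=m+\ell$, we get $T\to1$ and
$g^{\pm2}=O(k)$ as $k\to\infty$. The function $g$ has simple poles at the roots
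of $\Pi$ and, if $\ell=1$, a simple zero at $0$. Elsewhere it is nonzero and
continuous up to each side of $(-\infty,-\xi]$, where
$g_+=g_-(1+r_1r_2)e^{2\pi\nu}$. If $|\arg\lambda|\le7\pi/8$ and $\zeta\le-\xi$,
then $|\lambda|+|\zeta+\xi|\le C|k-\zeta|$. Hence $\chi'(k)=O(\ln|\lambda|)$ for
small $\lambda$ in this sector, and
\begin{equation}\label{gloc}
g(k)=1+O(\lambda\ln|\lambda|),\qquad\lambda\to0,\quad|\arg\lambda|\le7\pi/8 .
\end{equation}

Now let
\[
F=M\,(e^{it\theta}g)^{-\sigma_3},\qquad g_j=g^{2(-1)^j}\ \text{ on }\overline{\Omega_j},
\]
\[
\rho_1=-r_1,\qquad\rho_2=-\frac{r_2}{1+r_1r_2},\qquad
\rho_3=\frac{r_1}{1+r_1r_2},\qquad\rho_4=r_2 .
\]
The factorizations
$J_0=(I+\rho_4\e_4)(I-\rho_1\e_1)=(I+\rho_3\e_3)(1+r_1r_2)^{\sigma_3}(I-\rho_2\e_2)$
turn the jump in (M1) into
\begin{equation}\label{jump}
\begin{aligned}
F_+(I+\rho_1g_1\e_1)&=F_-(I+\rho_4g_4\e_4),&&\lambda>0,\ k\ne0,\\
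F_+(I+\rho_2g_2\e_2)&=F_-(I+\rho_3g_3\e_3)\,e^{-2\pi\nu\sigma_3},\quad&&\lambda<0 .
\end{aligned}
\end{equation}
By (M2), for each zero $p\in\Omega_j$ of $a_1$,
\begin{equation}\label{res}
F(k)\Bigl(I-\frac{c_p}{k-p}\,\e_j\Bigr)\quad\text{is analytic at }p,
\end{equation}
where $c_p=C_p/g(p)^2$ if $j=1$ and $c_p=(\Res_pg)^2/C_p$ if $j=2$. None of the
coefficients in \eqref{jump} and \eqref{res} depends on $t$.

\subsection{The model problem}

We next solve \eqref{jump} with the coefficients frozen at $k=-\xi$. Put
\begin{equation}\label{bg}
\beta=\frac{r_2^0\,\Gamma(1+i\nu)}{\sqrt{2\pi}}\,e^{\frac{\pi\nu}2+\frac{\pi i}4},\qquad
\gamma=\frac{r_1^0\,\Gamma(1-i\nu)}{\sqrt{2\pi}}\,e^{\frac{\pi\nu}2+\frac{3\pi i}4}.
\end{equation}
Since $r_1^0r_2^0=e^{-2\pi\nu}-1$, the reflection formula for $\Gamma$ gives
\begin{equation}\label{bg2}
r_1^0\beta=\frac{\sqrt{2\pi}}{\Gamma(-i\nu)}\,e^{-\frac{\pi\nu}2-\frac{\pi i}4},\qquad
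r_2^0\gamma=\frac{\sqrt{2\pi}}{\Gamma(i\nu)}\,e^{-\frac{\pi\nu}2-\frac{3\pi i}4}.
\end{equation}
Fix a smooth function $\kappa$ of $\arg\lambda=\arg z$ with values in $[0,1]$. We
take $\kappa=1$ within the angle $\pi/8$ of the real axis, and $\kappa=0$ within
the angle $\pi/8$ of the imaginary axis.

\begin{proposition}\label{model}
There is a matrix $Z(z)$ with $\det Z=1$, given by entire functions in each of
$\C^\pm$, which satisfies \eqref{jump} with $\rho_j^0$ in place of $\rho_jg_j$.
In the $j$th quadrant,
\begin{equation}\label{decay}
|Z\e_jZ^{-1}|\le C(1+|z|)\,e^{-|\Re z\,\Im z|}
\end{equation}
and, uniformly as $z\to\infty$,
\begin{equation}\label{P}
P:=Z\,(I+\kappa\rho_j^0\e_j)\bigl(z^{i\nu}e^{-iz^2/4}\bigr)^{-\sigma_3}
=I+\frac1z\begin{pmatrix}0&\beta\\\gamma&0\end{pmatrix}+O(z^{-2}).
\end{equation}
The matrix $P$ is analytic for $|\arg z|<\pi/8$.
\end{proposition}

\begin{proof}
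Weber's function $D_a$ is entire and, for all $a\in\C$, satisfies
\cite[\S\S16.5, 16.511]{WW}
\begin{gather*}
D_a(\zeta)=\zeta^ae^{-\zeta^2/4}\bigl(1+O(\zeta^{-2})\bigr),\qquad
\zeta\to\infty,\quad|\arg\zeta|\le5\pi/8,\\
D_a(\zeta)-e^{-\pi ia}D_a(-\zeta)
=\frac{\sqrt{2\pi}}{\Gamma(-a)}\,e^{-\pi i(a+1)/2}D_{-a-1}(i\zeta).
\end{gather*}
Let $(\varphi_1,\dots,\varphi_4)=(\frac\pi4,\frac{3\pi}4,-\frac{3\pi}4,-\frac\pi4)$
and $f_{j,a}(z)=e^{ia\varphi_j}D_a(e^{-i\varphi_j}z)$. The two formulas give
\begin{equation}\label{fas}
f_{j,a}=z^ae^{-(-1)^jiz^2/4}\bigl(1+O(z^{-2})\bigr)
\quad\text{on the branch }|\arg z-\varphi_j|\le5\pi/8,
\end{equation}
\[
f_{2,a}-f_{4,a}=\frac{\sqrt{2\pi}\,e^{\frac{\pi ia}2-\frac{\pi i}4}}{\Gamma(-a)}f_{1,-a-1},
\qquad
f_{1,a}-f_{3,a}=\frac{\sqrt{2\pi}\,e^{-\frac{\pi ia}2-\frac{3\pi i}4}}{\Gamma(-a)}f_{4,-a-1}.
\]
Define
\[
\phi_j=\begin{pmatrix}\beta f_{j,-i\nu-1}\\f_{j,-i\nu}\end{pmatrix}\quad(j=1,3),\qquad
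\phi_j=\begin{pmatrix}f_{j,i\nu}\\\gamma f_{j,i\nu-1}\end{pmatrix}\quad(j=2,4),
\]
and let $Z=(\phi_2,\phi_1)$ in $\C^+$ and $Z=(\phi_4,\phi_3)$ in $\C^-$. By
\eqref{bg} and \eqref{bg2}, we have $\phi_2-\phi_4=r_1^0\phi_1$ and
$\phi_1-\phi_3=r_2^0\phi_4$. Therefore, in the $j$th quadrant,
\begin{equation}\label{open}
Z(I+\rho_j^0\e_j)=
\begin{cases}
(\phi_4,\phi_1),&j=1,4,\\
(\phi_2,e^{2\pi\nu}\phi_3),&j=2,\\
(e^{2\pi\nu}\phi_2,\phi_3),&j=3.
\end{cases}
\end{equation}
This proves the jump relations and the analyticity of $P$.

The matrix $Z(I+\kappa\rho_j^0\e_j)$ is a convex combination of $Z$ and
\eqref{open}. Formula \eqref{fas} applies to the columns of $Z$ where
$\kappa\ne1$, and to those of \eqref{open} where $\kappa\ne0$. The factors
$e^{2\pi\nu}$ convert the branches in \eqref{fas} to principal ones. This proves
\eqref{P}. The entire function $\det(\phi_4,\phi_1)=\det Z=\det P$ tends to $1$,
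so it equals $1$. The entries of $Z\e_jZ^{-1}$ are then, up to sign, products of
two components of $\phi_j$. Now \eqref{decay} follows from \eqref{fas} and
$2|\mu|<1$.
\end{proof}

From now on $Z$ and $P$ are regarded as functions of $k$.

\subsection{The RH problem deformation}

Choose $\varepsilon>0$ so that the discs $|k-p|\le3\varepsilon$ about the zeros
of $a_1$ are disjoint and lie in $\Omega_1\cup\Omega_2$. Let $\eta$ be smooth,
supported in $[-\varepsilon,\varepsilon]$, and equal to $1$ near $0$. For
$f\in C_b^8$ put
\[
f^\sharp(k)=\eta(\Im k)\sum_{s=0}^7f^{(s)}(\Re k)\frac{(i\Im k)^s}{s!}.
\]
This is a bounded $C^1$ extension of $f$. The sum telescopes under $\db$, so
$|\db f^\sharp|\le C|\Im k|^7$. By Proposition~\ref{smooth}, we may extend
$\rho_j$ to $\Omega_j$ by
\[
\tilde\rho_1=w\,(\rho_1/w)^\sharp,\qquad\tilde\rho_2=\rho_2^\sharp,\qquad
\tilde\rho_3=\rho_3^\sharp,\qquad\tilde\rho_4=(w\rho_4)^\sharp/w .
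\]
From \eqref{at0},
\begin{equation}\label{rho0}
\tilde\rho_1=\frac{2ik}A+O(k^2),\qquad\tilde\rho_4=\frac A{2ik}+O(1),\qquad k\to0 .
\end{equation}
In $\Omega_j$ we now define
\begin{equation}\label{E}
E=d^{-\sigma_3}F\,(I+h\e_j)\,Z^{-1},\qquad
h=\kappa\,(\tilde\rho_jg_j-\rho_j^0)-\sum_{p\in\Omega_j}\frac{c_p\,\eta(|k-p|)}{k-p},
\end{equation}
where $p$ runs over the zeros of $a_1$. The function $h$ does not depend on $t$.
It vanishes in a double cone about the line $\Re\lambda=0$. To describe $E$ at
the origin, put
\begin{equation}\label{c}
A_\xi=\frac{A\,\xi^{2i\nu}e^{2\chi(0)}}{\Pi(0)^2},\qquad
c=\begin{cases}A_\xi/(2i),&\ell=0,\\2i/A_\xi,&\ell=1.\end{cases}
\end{equation}

\begin{proposition}\label{propE}
For each fixed $t$ the following hold, with bounds that may depend on $t$.
\begin{enumerate}[(i)]
\item $E$ extends continuously to $\C\setminus\{0\}$, and $E=O(1+|k|^{-1})$. Off
$\R$,
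\[
\db E=EW,\qquad W=(\db h)\,Z\e_jZ^{-1},
\]
where $\db h$ is the pointwise derivative, extended continuously to the points $p$.
\item If $\ell=0$, then $EP\,(I-cd^{-2}k^{-1}\e_4)$ is bounded as $k\to0$ in
$\Omega_4$. If $\ell=1$, then $EP\,(I-cd^2k^{-1}\e_1)$ is bounded as $k\to0$ in
$\Omega_1$.
\item On the line $\Re\lambda=0$ we have $EP=d^{-\sigma_3}MT^{-\sigma_3}d^{\sigma_3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the real axis,
$E=d^{-\sigma_3}F(I+\rho_jg_j\e_j)\,[Z(I+\rho_j^0\e_j)]^{-1}$. So $E$ has no
jump, by \eqref{jump} and Proposition~\ref{model}. It is smooth at the points $p$
by \eqref{res}. The equation for $\db E$ follows from $\e_j^2=0$.

Since $z^{i\nu}e^{-iz^2/4}=Te^{-it\theta}/(gd)$, outside the discs
$|k-p|\le\varepsilon$ we have
\begin{equation}\label{EP}
EP=\bigl[d^{-\sigma_3}MT^{-\sigma_3}d^{\sigma_3}\bigr]
\bigl[I+\kappa\tilde\rho_j\,(Te^{-it\theta}/d)^{2(-1)^j}\e_j\bigr].
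\end{equation}
This gives (iii). It also shows that $E$ is bounded at infinity, because
$|e^{-2(-1)^jit\theta}|\le1$ in $\Omega_j$.

Near $k=0$ the matrix $P$ is analytic with $\det P=1$, and $\kappa=1$. We apply
(M3) and \eqref{rho0} to \eqref{EP}. Let $\ell=0$. In $\Omega_4$ the first
bracket is bounded and the second is $I+(cd^{-2}k^{-1}+O(1))\e_4$. In $\Omega_1$
the first is $O(1/k)$ and the second is bounded. If $\ell=1$, the simple zero of
$T$ exchanges these roles. In $\Omega_1$ the first bracket is then bounded and
the second is $I+(cd^2k^{-1}+O(1))\e_1$, while in $\Omega_4$ the first is
$O(1/k)$ and the second is bounded. This proves (ii) and the bound at the origin.
\end{proof}

\begin{proposition}\label{propW}
The function $W^*=(1+|k|^{-1})|W|$ belongs to $L^1(\C)\cap L^3(\C)$. With $dS$
denoting area measure,
\begin{equation}\label{West}
\int_\C(1+|\zeta|^{-1})W^*(\zeta)\,dS\le C\,\frac{\ln t}t,\qquad
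\sup_{k\in\C}\int_\C\frac{W^*(\zeta)}{|k-\zeta|}\,dS\le C\,\frac{\ln t}{\sqrt t}.
\end{equation}
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{Wpt}
W^*\le C\ln t\;\frac{1+\bigl|\ln|z|\bigr|}{(1+|z|)^3}.
\end{equation}
Consider first the terms of $\db h$ in which $\db$ falls on $\kappa$ or on
$\eta(|k-p|)$. They are $O(1+|\ln|\lambda||)$, by \eqref{gloc} and
$\db\kappa=O(1/\lambda)$. On their support, $|k|^{-1}\le C$ and
$|z|^2\le C|\Re z\Im z|$. By \eqref{decay}, their contribution satisfies
\eqref{Wpt}.

The remaining term $\kappa g_j\db\tilde\rho_j$ is at most
$C(1+|\lambda|)(1+|k|^{-1})|\Im k|^7$. On its support,
$(1+|k|^{-1})|\Im k|\le1+\varepsilon$ and $|\Re z|\ge|z|/3$. Also
$|\lambda|\le|z|$ and $|\Im k|\le|\Im z|$. So its contribution to $W^*$ is at
most
\[
C(1+|z|)^2\,|\Im z|^5e^{-|z||\Im z|/3}\le C(1+|z|)^{-3}.
\]
This proves \eqref{Wpt}. The proposition follows on passing to the variable $z$.
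The extra factor $|\zeta|^{-1}$ in the first integral matters only for
$|\zeta|<\xi/2$, and there $W^*=O(t^{-3/2}\ln^2t)$.
\end{proof}

\subsection{The asymptotic formulas}

The result is expressed through the constant $c$ of \eqref{c} and two small
oscillating amplitudes, built from \eqref{d} and \eqref{bg}:
\begin{equation}\label{uv}
u=\frac{\beta d^2}{\sqrt{8t}}=O(t^{-\frac12+\mu}),\qquad
v=\frac{\gamma d^{-2}}{\sqrt{8t}}=O(t^{-\frac12-\mu}).
\end{equation}

\begin{theorem}\label{thm}
Let $q$ be a solution of \eqref{ivp} as in Section~\ref{s2}, and let
Assumptions~A hold. Fix $\xi>0$ in one of the intervals \eqref{ml}, and let
$x=4\xi t$, $t\to\infty$. If $\ell=0$, then
\begin{subequations}\label{main0}
\begin{align}
q(x,t)&=\frac{2ic}{1+cv/\xi^2}+2iu+O(t^{-1+|\mu|}\ln t),\label{m0a}\\
\bar q(-x,t)&=\frac{2iv}{1+cv/\xi^2}+O(t^{-1-\mu}\ln t).\label{m0b}
\end{align}
\end{subequations}
If $\ell=1$, then
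\begin{subequations}\label{main1}
\begin{align}
\bar q(-x,t)&=\frac{2ic}{1+cu/\xi^2}+2iv+O(t^{-1+|\mu|}\ln t),\\
q(x,t)&=\frac{2iu}{1+cu/\xi^2}+O(t^{-1+\mu}\ln t).
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
\emph{Step 1: an integral representation.} Since $EW\in L^1\cap L^3$, the matrix
\[
H(k)=I+\frac1\pi\int_\C\frac{(EW)(\zeta)}{k-\zeta}\,dS
\]
is bounded and continuous, tends to $I$ at infinity, and satisfies $\db H=EW$ in
the sense of distributions. So $E-H$ is analytic off $\R$, and hence in
$\C\setminus\{0\}$ by Morera's theorem. By Proposition~\ref{propE}, it is
$O(1+|k|^{-1})$ and tends to $0$ along the line $\Re\lambda=0$. Liouville's
theorem gives
\[
E=H+Q/k
\]
with a matrix $Q$ independent of $k$.

Let $k\to\infty$ along that line. Since $W$ vanishes in a cone about it,
dominated convergence and \eqref{P} give
\begin{equation}\label{X}
X:=\lim k(EP-I)=\frac1{\sqrt{8t}}\begin{pmatrix}0&\beta\\\gamma&0\end{pmatrix}
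+Q+\frac1\pi\int_\C EW\,dS .
\end{equation}
By (M4) and Proposition~\ref{propE}(iii),
\begin{equation}\label{qX}
q(x,t)=2i\,d^2X_{12},\qquad\bar q(-x,t)=2i\,d^{-2}X_{21}.
\end{equation}

\emph{Step 2: the residue.} Let $\ell=0$. In the rest of the proof, $P$ and
$P'=dP/dk$ are evaluated at $k=0$. By \eqref{P} and Cauchy's estimate on a fixed
disc about $k=0$,
\begin{equation}\label{P0}
\begin{gathered}
P_{11}=1+O(t^{-1}),\qquad P_{21}=\frac\gamma{\sqrt{8t}\,\xi}+O(t^{-1}),\\
\Delta:=P_{11}P_{21}'-P_{21}P_{11}'=-\frac\gamma{\sqrt{8t}\,\xi^2}+O(t^{-1}).
\end{gathered}
\end{equation}
The first column in Proposition~\ref{propE}(ii) is bounded, so $QP^{(1)}=0$. As
$\det P=1$, this means that
\[
Q=y\,(-P_{21},\,P_{11}),\qquad\text{where }\ y=(y_1,y_2)^{\mathsf T}=QP^{(2)} .
\]
Multiplying the second column by $k$ and letting $k\to0$, we obtain
$y=cd^{-2}(H(0)P^{(1)}+\Delta y)$. Here
$d^{-2}\Delta=-v/\xi^2+O(t^{-1-\mu})$ tends to zero. Hence, for large $t$,
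\begin{equation}\label{K}
y=KH(0)P^{(1)},\qquad
d^2K=\frac c{1-cd^{-2}\Delta}=\frac c{1+cv/\xi^2}+O(t^{-1-\mu}).
\end{equation}
In particular, $K=O(t^{-\mu})=o(\sqrt t)$.

\emph{Step 3: a bound for each row.} For $s=1,2$, let $H_s$ be the $s$th row of
$H$, and put $B_s=\sup|H_s|+|y_s|$, which is finite. The $s$th row of $EW$ is at
most $CB_sW^*$. So \eqref{West} and \eqref{K} give
\begin{equation}\label{rows}
\sup|H_s|\le1+CB_s\frac{\ln t}{\sqrt t},\qquad
y_s=K\Bigl(P_{s1}+O\Bigl(B_s\frac{\ln t}t\Bigr)\Bigr).
\end{equation}
Adding these, we find $B_s\le1+|KP_{s1}|+o(1)B_s$. By \eqref{P0},
\[
B_1=O(1+t^{-\mu}),\qquad B_2=O(1).
\]
The $s$th row of the integral in \eqref{X} is $O(B_st^{-1}\ln t)$. Moreover,
$Q_{12}=y_1P_{11}$ and $Q_{21}=-y_2P_{21}$. Inserting \eqref{P0} and
\eqref{rows} in \eqref{X} yields
\[
X_{12}=\frac\beta{\sqrt{8t}}+K+O\Bigl((1+t^{-\mu})^2\frac{\ln t}t\Bigr),\qquad
X_{21}=\frac\gamma{\sqrt{8t}}-\frac{K\gamma^2}{8t\xi^2}+O\Bigl(\frac{\ln t}t\Bigr).
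\]
Since $t^\mu(1+t^{-\mu})^2\le4t^{|\mu|}$, it follows that
\[
d^2X_{12}=u+d^2K+O(t^{-1+|\mu|}\ln t),\qquad
d^{-2}X_{21}=v-d^2K\,\frac{v^2}{\xi^2}+O(t^{-1-\mu}\ln t).
\]
Together with \eqref{qX} and \eqref{K}, this proves \eqref{main0}.

\emph{Step 4: the case $\ell=1$.} Conjugate $E$, $P$ and $W$ by
$\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. The second condition
of Proposition~\ref{propE}(ii) becomes the first, with $d^{-1}$ in place of $d$.
The numbers $\beta$ and $\gamma$ are interchanged, and \eqref{West} is
unaffected. Steps 2 and 3 therefore apply with $u\leftrightarrow v$,
$\mu\to-\mu$ and $q(x,t)\leftrightarrow\bar q(-x,t)$. This gives \eqref{main1}.
\end{proof}

It remains to put the result in the form used in \cite{RS3}. Let
$\Theta=4t\xi^2-\Re\nu\,\ln t$. By \eqref{d}, \eqref{bg2} and \eqref{uv},
\[
2iu=\alpha_+t^{-\frac12+\mu}e^{i\Theta},\qquad
2iv=\alpha_-t^{-\frac12-\mu}e^{-i\Theta},
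\]
where
\begin{align*}
\alpha_+&=\frac{\sqrt\pi\,\xi^{2\ell}\,\Pi(-\xi)^{-2}}{r_1(-\xi)\,\Gamma(-i\nu)}
\exp\Bigl\{-\frac{\pi\nu}2+\frac{\pi i}4+2\chi(-\xi)-3i\nu\ln2\Bigr\},\\
\alpha_-&=\frac{\sqrt\pi\,\xi^{-2\ell}\,\Pi(-\xi)^2}{r_2(-\xi)\,\Gamma(i\nu)}
\exp\Bigl\{-\frac{\pi\nu}2-\frac{\pi i}4-2\chi(-\xi)+3i\nu\ln2\Bigr\}.
\end{align*}
If $r_1(-\xi)r_2(-\xi)=0$, these quotients are interpreted through \eqref{bg}.
Define the remainders
\[
R_1=\begin{cases}O(t^{-1}),&\mu>0,\\O(t^{-1}\ln t),&\mu=0,\\
O(t^{-1+2|\mu|}),&\mu<0,\end{cases}\qquad
R_2=\begin{cases}O(t^{-1+2|\mu|}),&\mu>0,\\O(t^{-1}\ln t),&\mu=0,\\
O(t^{-1}),&\mu<0,\end{cases}
\]
and $R_3=R_1+R_2$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm}, the following hold. For
$-\Re p_{n-m}<\xi<\omega_{n-m+1}$, $0\le m\le n$,
\begin{align*}
\text{\rm(i)}&&q(x,t)&=A_\xi+\alpha_1t^{-\frac12-\mu}e^{-i\Theta}
+\alpha_2t^{-\frac12+\mu}e^{i\Theta}+R_3,\\
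\text{\rm(ii)}&&q(-x,t)&=\alpha_3t^{-\frac12-\mu}e^{i\Theta}+R_1,
\end{align*}
with $\alpha_1=-c^2\xi^{-2}\alpha_-$, $\alpha_2=\alpha_+$ and
$\alpha_3=\overline{\alpha_-}$. For $\omega_{n-m}<\xi<-\Re p_{n-m}$,
$0\le m\le n-1$,
\begin{align*}
\text{\rm(iii)}&&q(x,t)&=\alpha_4t^{-\frac12+\mu}e^{i\Theta}+R_2,\\
\text{\rm(iv)}&&q(-x,t)&=-4/\overline{A_\xi}+\alpha_5t^{-\frac12-\mu}e^{i\Theta}
+\alpha_6t^{-\frac12+\mu}e^{-i\Theta}+R_3,
\end{align*}
with $\alpha_4=\alpha_+$, $\alpha_5=\overline{\alpha_-}$ and
$\alpha_6=-\bar c^{\,2}\xi^{-2}\overline{\alpha_+}$.

If $\mu\le-\frac16$, the terms with $t^{-\frac12+\mu}$ in {\rm(i)} and {\rm(iv)}
may be omitted, with remainder $R_1$. If $\mu\ge\frac16$, the terms with
$t^{-\frac12-\mu}$ in {\rm(i)} and {\rm(iv)} may be omitted, with remainder $R_2$.
\end{corollary}

\begin{proof}
Expand the denominators in Theorem~\ref{thm}. The new errors are
$O(v^2)=O(t^{-1-2\mu})$ for $\ell=0$ and $O(u^2)=O(t^{-1+2\mu})$ for $\ell=1$.
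Now $t^{-1-2\mu}+t^{-1-\mu}\ln t$ is of the form $R_1$,
$t^{-1+2\mu}+t^{-1+\mu}\ln t$ is of the form $R_2$, and $t^{-1+|\mu|}\ln t$ is of
the form $R_3$. Finally, $t^{-\frac12-|\mu|}\le t^{-1+2|\mu|}$ when
$|\mu|\ge\frac16$.
\end{proof}

\begin{remark}
Items {\rm(i)--(iv)} correspond to those of \cite[Theorem~1]{RS3}, where the rays
in {\rm(ii)} and {\rm(iv)} are labeled by $-\xi$. In the notation of that paper,
$\nu=\nu(-\xi)$, $\chi=\sum_{s=0}^m\chi_s$ and
$\delta(0,\xi)=\xi^{i\nu}e^{\chi(0)}\prod_{s=0}^{m-1}\omega_{n-s}^{-1}$. Hence
\[
A_\xi=A\,\delta^2(0,\xi)\prod_{s=0}^{m-1}\omega_{n-s}^2\prod_{s=0}^{m+\ell-1}p_{n-s}^{-2}.
\]
So $c$ equals $c_0^{as}(\xi)$ for $\ell=0$ and $c_0^{as\#}(\xi)$ for $\ell=1$, and
the limits and the coefficients $\alpha_1,\dots,\alpha_6$ coincide with those
given there.
\end{remark}

\begin{remark}\label{misprint}
In the arXiv version of \cite{RS3}, item {\rm(ii)} is printed with $R_2$ in place
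of $R_1$. For $\mu\ge0$ our bound implies the printed one. For $\mu<0$ the
printed bound $O(t^{-1})$ is false. Indeed, $c\ne0$, and $\gamma\ne0$ because
$r_1^0r_2^0=e^{-2\pi\nu}-1\ne0$. By \eqref{m0b},
\[
\bar q(-x,t)-2iv=-2ic\,\xi^{-2}v^2\,(1+o(1)),
\]
which has exact order $t^{-1+2|\mu|}$. Thus $R_1$ is the best possible bound in
this case. The discrepancy is evidently a misprint, since the sketch of proof in
\cite{RS3} also assigns $R_1$ to the relevant matrix entry.
\end{remark}

\end{document}
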